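\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{nosep}
\newcommand{\proofstep}[1]{\par\addvspace{4pt}\noindent\textit{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{seedtheorem}{Existence of seeds}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ones}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\diag}{diag}
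\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Exc}{Exc}
\numberwithin{equation}{section}

\title[The hitting time for fractional clique decompositions]{The hitting time for fractional clique decompositions of random hypergraphs, via $\ell^1$ duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix $k\ge2$, $r\ge k+1$ and $\varepsilon>0$. Let $G$ be an $n$-vertex
$k$-uniform hypergraph whose minimum codegree exceeds the fractional
$K_r^{(k)}$-decomposition threshold by $\varepsilon n$, and reveal its edges
in random order. We show that, with high probability, a fractional
$K_r^{(k)}$-decomposition appears at the first moment when every revealed edge
lies in a clique, and that one exists at all later times. We also find the
probability that $G_p$ has such a decomposition, up to $o(1)$, for every $p$.
This sharpens a theorem of Tran, which locates the threshold up to a constant
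factor, and proves the conjecture of Mahabaduge and Simkin that
$\sqrt{3\log n/(2n)}$ is the sharp threshold for fractional triangle
decompositions of $G(n,p)$. The main tool is a deterministic criterion that
turns a spectral estimate into a uniformly small correction of clique weights.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\subsection{Background and main result}
Decomposition problems ask when the edges of a host can be split into copies
of one small pattern. The subject goes back to Kirkman~\cite{Kirkman}, who
found the orders $n$ for which $K_n$ splits into triangles. For large $n$, the
corresponding question was answered for larger cliques by
Wilson~\cite{Wilson} and for hypergraphs by Keevash~\cite{Keevash}.

For hosts that are not complete, much of the progress has come through a
linear relaxation. Fix $k\ge2$ and $r\ge k+1$, and put $m=\binom rk$. By a
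\emph{clique} we always mean a copy of the complete $k$-uniform hypergraph
$K_r^{(k)}$. Given nonnegative weights on the cliques of a $k$-uniform
hypergraph, the \emph{load} of an edge is the total weight of the cliques
through it. The weights form a \emph{fractional $K_r^{(k)}$-decomposition} if
all loads equal one. An edge is \emph{uncovered} if it lies in no clique, and
one uncovered edge is enough to rule out a fractional decomposition.

Yuster~\cite{Yuster} raised the problem of finding the threshold for
fractional triangle decompositions of $G(n,p)$. Uncovered edges disappear at
$p\sim\sqrt{3\log n/(2n)}$ (see~\cite{SpencerThreshold}), and Mahabaduge and
Simkin predicted that nothing else delays the decomposition.

\begin{conjecture}[Mahabaduge--Simkin~\cite{MS}]\label{conj:MS}
If $\varepsilon>0$ is fixed and $p\ge(1+\varepsilon)\sqrt{3\log n/(2n)}$, then
$G(n,p)$ has a fractional triangle decomposition with high probability.
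\end{conjecture}

The conclusion was obtained for $p\ge n^{-1/3+o(1)}$ by Delcourt, Kelly and
Postle~\cite{DKP}, for $p\ge n^{-4/11+o(1)}$ by Mahabaduge and
Simkin~\cite{MS}, and for $p\ge n^{-1/2+o(1)}$ by Joos and Smith~\cite{JS},
who found the correct power of $n$ for all $k$ and $r$.

The strongest previous result is due to Tran~\cite{Tran} and allows a general
dense host $G$. Write $G_p$ for the random subhypergraph in which the edges of
$G$ are present independently with probability $p$, and $\delta_{k-1}(G)$ for
the least number of edges through a $(k-1)$-set. Let $\delta^*_{k,r}$ be the
least $d$ such that, for each fixed $\varepsilon>0$ and large $n$, the
condition $\delta_{k-1}(G)\ge(d+\varepsilon)n$ forces a fractional
$K_r^{(k)}$-decomposition of an $n$-vertex host. It is known that
$\delta^*_{k,r}<1$ (see~\cite{BKLMO}) and that $\delta^*_{2,3}=3/4$~\cite{DP}.
Tran proved that if $\delta_{k-1}(G)\ge(\delta^*_{k,r}+\varepsilon)n$ and
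$p\ge C(\log n/n^{r-k})^{1/(m-1)}$, with $C=C(k,r,\varepsilon,b)$ sufficiently
large, then $G_p$ has a fractional decomposition with probability at least
$1-n^{-b}$. This gives the order of the threshold but leaves
Conjecture~\ref{conj:MS} open.

For the same hosts, we identify the exact edge at which a fractional
decomposition appears. Order $E(G)$ uniformly at random, and let $G(t)$
consist of the first $t$ edges. Let $\tau$ be the least $t\ge1$ for which
$G(t)$ has no uncovered edge. Write $d_e$ for the number of cliques of $G$
through $e$, and set
\[
 M_G(p)=p\sum_{e\in E(G)}\exp\bigl(-d_ep^{m-1}\bigr).
\]

\begin{theorem}\label{thm:main}
Fix integers $k\ge2$, $r\ge k+1$ and a real $\varepsilon>0$. Let $G$ be a
$k$-uniform hypergraph on $n$ vertices with
$\delta_{k-1}(G)\ge(\delta^*_{k,r}+\varepsilon)n$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em,itemsep=3pt,topsep=4pt]
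\item With probability $1-o(1)$, for all $1\le t\le|E(G)|$ simultaneously,
$G(t)$ has a fractional $K_r^{(k)}$-decomposition if and only if $t\ge\tau$.
\item For every $p\in[0,1]$, the probability that $G_p$ has a fractional
$K_r^{(k)}$-decomposition is $\exp(-M_G(p))+o(1)$.
\end{enumerate}
The error terms are uniform in $G$ and $p$.
\end{theorem}

In (ii), a hypergraph with no edges counts as decomposable. Adding an edge can
destroy a fractional decomposition, so the persistence after time $\tau$ is a
separate assertion in (i). For the complete host, $G_p$ is the binomial random
hypergraph $G^{(k)}(n,p)$, and we obtain the following.

\begin{corollary}\label{cor:complete}
Fix $k\ge2$, $r\ge k+1$ and $0<\varepsilon<1$, and put
\[
 p_c=\Bigl((r-k)!\Bigl(k-\frac{r-k}{m-1}\Bigr)\frac{\log n}{n^{r-k}}\Bigr)^{1/(m-1)}.
\]
With high probability, $G^{(k)}(n,p)$ has a fractional
$K_r^{(k)}$-decomposition if $p\ge(1+\varepsilon)p_c$, and has none if
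$p\le(1-\varepsilon)p_c$ and $n^kp\to\infty$. Moreover, if $x\in\R$ is fixed
and $np^2=\frac32\log n+\frac12\log\log n+x$, then
\[
 \PP\bigl(G(n,p)\text{ has a fractional triangle decomposition}\bigr)
 \longrightarrow\exp\bigl(-\sqrt{3/8}\,\ee^{-x}\bigr).
\]
\end{corollary}

For $(k,r)=(2,3)$ we have $p_c=\sqrt{3\log n/(2n)}$, so
Conjecture~\ref{conj:MS} holds.

\medskip
\noindent\textbf{Related work.}
Krivelevich~\cite{Krivelevich} proved the hitting-time theorem for fractional
perfect matchings in random hypergraphs. Devlin and Kahn~\cite{DK} gave another
proof, which compares level sets of a dual solution. From these papers we take
the plan of covering atypical elements by an integral matching and treating the
remainder by duality. Their hyperedges are independent, whereas the cliques of
$G_p$ are not, and we use a different criterion for the remainder.

\subsection{Correcting loads by duality}
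Tran corrects the loads by an exponential rescaling of the clique weights. The
large constant $C$ enters that argument in three places: it keeps all initial
loads close to one, it concentrates the rescaling factors, and it absorbs the
logarithm in the matrix Bernstein inequality. At time $\tau$ there is no such
room, since an edge may lie in a single clique.

We replace the rescaling by a deterministic statement about arbitrary weighted
hypergraphs. Below, $\ones_Q$ is the indicator vector of $Q$,
$\|\cdot\|$ is the spectral norm, and $\|\cdot\|_{1\to1}$ is the largest
absolute column sum.

\begin{theorem}[Load correction]\label{thm:correction}
Let $m\ge2$ be an integer, let $L\ge1$, and put
$\eta=\eta(m,L)=\frac12\exp(-4m^2L)$. Let $\cH$ be an $m$-uniform hypergraph
on a finite set $V$, with weights $w_Q\ge0$. Write
$\ell=\sum_{Q\in\cH}w_Q\ones_Q$ and $H=\sum_{Q\in\cH}w_Q\ones_Q\ones_Q^{\T}$.
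Suppose that $\|\ell-\ones\|_\infty\le\eta$ and that some matrix $T$ satisfies
\[
 \|T\|_{1\to1}\le L,\qquad \|TH-I\|\le\eta.
\]
Then there are numbers $x_Q$ with
$|x_Q|\le4mL\|\ell-\ones\|_\infty\le\frac12$ such that
$\sum_{Q\in\cH}(1+x_Q)w_Q\ones_Q=\ones$.
\end{theorem}

The tolerance $\eta$ does not depend on $|V|$. Moreover, $T$ has to invert $H$
only in the spectral norm, although the correction is bounded in the maximum
norm. We need no bound on the row or column sums of $H^{-1}$.

\subsection{Inheritance at every logarithmic density}
We apply Theorem~\ref{thm:correction} with the edges of $G_p$ as vertices and
its cliques as hyperedges. As in~\cite{Tran}, the initial weights come from a
well-spread fractional decomposition $\phi$ of the host. Let $A_\phi$ be the
matrix indexed by $E(G)$ whose $(e,f)$ entry is the total $\phi$-weight of the
cliques through both $e$ and $f$. For $R\ge1$, we call $\phi$ an
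\emph{$R$-seed} if it has the following two properties.
\begin{itemize}[leftmargin=2em,itemsep=3pt,topsep=4pt]
\item \textbf{Small weights:} no clique has weight greater than $R/n^{r-k}$.
\item \textbf{Bounded inverse:} $A_\phi$ is invertible and
$\|A_\phi^{-1}\|_{1\to1}\le R$.
\end{itemize}
The next statement is the only result of~\cite{Tran} that we use. It combines
Theorem~1.4 of that paper with the untilted case of its Corollary~4.6. The
latter bounds row sums, which is equivalent because $A_\phi$ is symmetric.

\begin{seedtheorem}[Tran]
For $k\ge2$, $r\ge k+1$ and $\varepsilon>0$ there is $R\ge1$ such that, for
large $n$, every $n$-vertex $k$-uniform hypergraph $G$ with
$\delta_{k-1}(G)\ge(\delta^*_{k,r}+\varepsilon)n$ has an $R$-seed.
\end{seedtheorem}

An edge of a hypergraph $F$ is \emph{$D$-scarce} if it lies in fewer than $D$
cliques of $F$. We call $F$ \emph{$D$-completable} if the following holds for
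every family $\cM_0$ of edge-disjoint cliques of $F$, each containing a
$D$-scarce edge: after deleting some $D$-scarce edges that lie in no member of
$\cM_0$, there is a fractional decomposition giving weight one to every member
of $\cM_0$. In particular, such an $F$ has a fractional decomposition whenever
its $D$-scarce edges can be covered by edge-disjoint cliques.

\begin{theorem}\label{thm:inheritance}
Given $k\ge2$, $r\ge k+1$, $R\ge1$ and $b,c>0$, there are $D,C_0,n_0$ with the
following property. Let $G$ be a $k$-uniform hypergraph on $n\ge n_0$ vertices
that has an $R$-seed.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em,itemsep=3pt,topsep=4pt]
\item If $n^{r-k}p^{m-1}\ge c\log n$, then $G_p$ is $D$-completable with
probability at least $1-n^{-b}$.
\item If $n^{r-k}p^{m-1}\ge C_0\log n$, then $G_p$ has a fractional
decomposition with probability at least $1-n^{-b}$.
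\end{enumerate}
\end{theorem}

The constant $c$ is arbitrary, so (i) also applies below the threshold. There,
taking $\cM_0=\emptyset$ shows that only edges lying in boundedly many cliques
need to be discarded. Part (ii) recovers Tran's main theorem by a different
argument, though without the exponential form of the weights obtained
in~\cite{Tran}.

\medskip
\noindent\textbf{Proof outline and organization.}
Section~\ref{sec:correction} proves Theorem~\ref{thm:correction}.
Section~\ref{sec:inheritance} deduces Theorem~\ref{thm:inheritance} from a
local estimate and a spectral estimate. Section~\ref{sec:tools} contains the
concentration tools, including a trace bound that removes the need for a large
density constant. The two estimates are proved in Sections~\ref{sec:local}
and~\ref{sec:spectral}. Section~\ref{sec:process} treats the random process and
proves Theorem~\ref{thm:main} and Corollary~\ref{cor:complete}.

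\subsection*{Notation}
Logarithms are natural, and $n$ is always sufficiently large. Implicit
constants may depend on the fixed parameters, but not on $n$, $p$ or the host.
An event has \emph{high probability} if its probability is $1-o(1)$, and
\emph{overwhelming probability} if its probability is $1-O(n^{-b})$ for every
fixed $b$.

We identify a clique with its vertex set $Q$ and put $E(Q)=\binom Qk$. The
family of cliques of $F$ is $\cK(F)$. For a clique $Q$, the vector $\ones_Q$
indicates $E(Q)$. The diagonal part of a matrix $A$ is $\diag(A)$. We often use
Schur's bound $\|A\|^2\le\|A\|_{1\to1}\|A^{\T}\|_{1\to1}$, and the fact that
passing to a submatrix increases neither norm.

\section{Deterministic load correction}\label{sec:correction}
Keep the hypotheses of Theorem~\ref{thm:correction}. For $y\in\R^V$, put
\[
 y(Q)=\sum_{v\in Q}y_v,\qquad \cN(y)=\sum_{Q\in\cH}w_Q|y(Q)|.
\]
The theorem is dual to a lower bound on $\cN$ in terms of the $\ell^1$ norm.

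\begin{lemma}\label{lem:l1}
Every $y\in\R^V$ satisfies $\|y\|_1\le4mL\,\cN(y)$.
\end{lemma}

\begin{proof}
Put $\kappa=8m^2L$, so that $\eta\ee^{\kappa/2}=1/2$. The spectral hypothesis
handles vectors whose nonzero entries have comparable size. We reduce to this
case by the standard device of cutting at randomly shifted levels.

\proofstep{Step 1: Treat a single level.}
Suppose that all nonzero $|y_v|$ lie in $[\rho,\ee^\kappa\rho]$ for some
$\rho>0$. Let $s\in\{-1,0,1\}^V$ be the sign vector of $y$. Then
$\|s\|_2^2\le\|y\|_1/\rho$ and $\|y\|_2^2\le\ee^\kappa\rho\|y\|_1$. Also
$Hy=\sum_Qw_Qy(Q)\ones_Q$, so $\|Hy\|_1\le m\cN(y)$. Hence
\[
 \|y\|_1=\langle s,THy\rangle+\langle s,(I-TH)y\rangle
 \le mL\,\cN(y)+\eta\ee^{\kappa/2}\|y\|_1,
\]
which gives $\|y\|_1\le2mL\,\cN(y)$.

\proofstep{Step 2: Split a general vector into levels.}
Choose $\vartheta$ uniformly from $[0,1)$. Give each $v$ with $y_v\ne0$ the
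level $\lfloor\kappa^{-1}\log|y_v|+\vartheta\rfloor$, and let $y^{(i)}$ agree
with $y$ on level $i$ and vanish elsewhere.

Fix $Q\in\cH$ on which $y$ is not identically zero, and fix $u\in Q$ maximizing
$|y_u|$. Let $z_Q$ be the sum of $|y_v|$ over the $v\in Q$ whose level differs
from that of $u$. The triangle inequality gives
\[
 \sum_i|y^{(i)}(Q)|\le|y(Q)|+2z_Q.
\]
If $|y_v|=x|y_u|$ with $0<x\le1$, then $u$ and $v$ have different levels with
probability at most $\kappa^{-1}\log(1/x)$. Since $x\log(1/x)\le1/2$, it
follows that
\[
 2\E z_Q\le\frac m\kappa|y_u|\le\frac m\kappa\sum_{v\in Q}|y_v|.
\]
Multiply by $w_Q$ and sum over $Q$. All loads $\ell_v$ are at most two, so
\[
 \E\sum_i\cN(y^{(i)})\le\cN(y)+\frac{2m}\kappa\|y\|_1.
\]
Applying Step~1 to every $y^{(i)}$ and taking expectations, we obtain
\[
 \|y\|_1\le2mL\,\cN(y)+\frac{4m^2L}\kappa\|y\|_1
 =2mL\,\cN(y)+\frac12\|y\|_1.\qedhere
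\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correction}]
Put $\beta=4mL\|\ell-\ones\|_\infty$; then $\beta\le4mL\eta\le1/2$. The vectors
$\sum_Qx_Qw_Q\ones_Q$ with $\max_Q|x_Q|\le\beta$ form a compact convex set, and
the maximum of $\langle y,\cdot\rangle$ on this set is $\beta\cN(y)$. By
Lemma~\ref{lem:l1}, every $y$ satisfies
\[
 \langle y,\ones-\ell\rangle\le\|\ell-\ones\|_\infty\|y\|_1\le\beta\cN(y).
\]
Thus no hyperplane strictly separates $\ones-\ell$ from the set, and
$\ones-\ell$ belongs to it.
\end{proof}

\section{From load correction to clique decompositions}\label{sec:inheritance}
For the rest of the paper, $G$ has an $R$-seed $\phi$. We write $F=G_p$ and let
$I_e$ be the indicator of $e\in E(F)$. Put
\[
 \mu=\mu(p)=n^{r-k}p^{m-1},\qquad \lambda_e=\lambda_e(p)=d_ep^{m-1},\qquad
 a=\frac{r-k}{m-1}.
\]
The seed has unit loads and weights at most $R/n^{r-k}$, so
\begin{equation}\label{eq:lambda}
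 \mu/R\le\lambda_e\le\mu\qquad\text{for every }e\in E(G).
\end{equation}
Since $m-1\ge k(r-k)$, we have $a\le1/2$. In particular, $p\ge n^{-1/2}$
whenever $\mu\ge1$.

\subsection{Initial weights and comparison matrices}
Give each $Q\in\cK(F)$ the weight $w_Q=p^{1-m}\phi(Q)\le R/\mu$. Let $\ell_e$
be the resulting load of $e\in E(F)$, and put
$H=\sum_{Q\in\cK(F)}w_Q\ones_Q\ones_Q^{\T}$. An edge $e\in E(F)$ is
\emph{$\theta$-irregular} if $|\ell_e-1|>\theta$.

Let $\Gamma=A_\phi-I$ and $\Xi=A_\phi^{-1}-I$. Denote their principal
submatrices on $E(F)$ by $\Gamma_F$ and $\Xi_F$, and define
\[
 S=I+p^{-1}\Gamma_F,\qquad T=I+p^{-1}\Xi_F.
\]
The matrix $S$ is the approximation to $H$ introduced
in~\cite[Section~6.3]{Tran}. The same operation applied to $A_\phi^{-1}$ gives
$T$, which will serve as an approximate inverse.

Finally, let $\Lambda(F)$ be the graph with vertex set $E(F)$ in which two
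distinct edges are adjacent when some clique of $F$ contains both. Neighbors of
edges and distances between edges refer to this graph.

\subsection{The two random inputs}
In both propositions, $0<c<C$ are fixed and $c\log n\le\mu\le C\log n$.

\begin{proposition}[Local structure]\label{prop:local}
For all $b>0$ and $0<\theta<1$ there is an integer $W\ge1$ such that the
following hold with probability at least $1-n^{-b}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em,itemsep=2pt,topsep=4pt]
\item Any two distinct edges of $F$ lie in at most $W$ common cliques and have
at most $W$ common neighbors.
\item Every edge of $F$ lies in at most $W\log n$ cliques.
\item Every ball of radius two in $\Lambda(F)$ contains at most $W$ edges that
are $\theta$-irregular.
\end{enumerate}
\end{proposition}

\begin{proposition}[Spectral approximation]\label{prop:spectral}
For every fixed $\theta>0$, with overwhelming probability,
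\[
 \|T\|_{1\to1}\le R+3,\qquad \|TS-I\|\le\theta,\qquad
 \bigl\|(H-\diag(H))-(S-I)\bigr\|\le\theta.
\]
\end{proposition}

The last estimate excludes the diagonal, because near the threshold some loads
are far from one. Proposition~\ref{prop:local}(c) lets us remove those edges
without disturbing the others.

\subsection{Proof of the inheritance theorem}
\begin{proof}[Proof of Theorem~\ref{thm:inheritance}]
We may assume $c\le1$. Set
\[
 C_0=R(b+k+3),\quad C=2^{m-1}C_0,\quad L=R+3,\quad
 \eta=\eta(m,L),\quad \theta=\frac\eta{5L}.
\]
Take $W$ from Proposition~\ref{prop:local} with exponent $b+3$, and put
$D=mW^2+1$. We omit $D$ and $\theta$ from the words scarce and irregular.

In Steps~1 and~2 we assume $c\log n\le\mu\le C\log n$. With probability at least
$1-n^{-b-2}$ the conclusions of both propositions hold. We show that $F$ is
then $D$-completable.

\proofstep{Step 1: Remove the irregular edges.}
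Let $\cM_0$ be a family of edge-disjoint cliques, each containing a scarce
edge. A scarce edge has load at most $DR/\mu=o(1)$ and is therefore irregular.
Extend $\cM_0$ to a maximal family $\cM$ of edge-disjoint cliques of $F$, each
containing an irregular edge. Let $Z$ be the set of edges that are irregular or
lie in a member of $\cM$.

Fix $e\in E(F)$. A neighbor of $e$ in $Z$ is either irregular itself or shares
a member of $\cM$ with an irregular edge. In both cases that irregular edge is
within distance two of $e$. Each irregular edge accounts in this way for at
most $m$ edges, so $e$ has at most $mW$ neighbors in $Z$. By
Proposition~\ref{prop:local}(a),
\begin{equation}\label{eq:few-lost}
 \text{at most $mW^2$ cliques through $e$ contain an edge of $Z\setminus\{e\}$.}
\end{equation}

Let $Z_0$ be the set of irregular edges lying in no member of $\cM$. Every
$e\in Z_0$ is scarce, since otherwise \eqref{eq:few-lost} provides a clique
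through $e$ that could be added to $\cM$. It now suffices to find a fractional
decomposition of $F'=F-Z$. Together with weight one on $\cM$, this gives the
required decomposition of $F-Z_0$.

\proofstep{Step 2: Correct the remaining loads.}
Keep the weights $w_Q$ on $\cK(F')$, and let
$H'=\sum_{Q\in\cK(F')}w_Q\ones_Q\ones_Q^{\T}$. By \eqref{eq:few-lost}, each edge
of $F'$ loses load at most $\zeta=mW^2R/\mu=o(1)$. Its new load is thus within
$\theta+\zeta\le\eta$ of one.

Write matrices on $E(F)$ in blocks, with index $1$ for $E(F')$ and index $2$
for $Z$. The symmetric matrix $H_{11}-H'$ is entrywise nonnegative with row
sums at most $m\zeta$, so its norm is $o(1)$. The block $H_{21}$ has column sums
at most $m\zeta$, and its row sums are $O(1)$ by
Proposition~\ref{prop:local}(b). Hence $\|H_{21}\|=o(1)$. The diagonal entries
of $H_{11}$ are within $\theta$ of one, so Proposition~\ref{prop:spectral} gives
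\[
 \|H'-S_{11}\|\le2\theta+o(1),\qquad \|S_{21}\|\le\theta+o(1).
\]
Since $T$ is symmetric, $\|T\|\le L$. The identity
\[
 T_{11}H'-I=T_{11}(H'-S_{11})+(TS-I)_{11}-T_{12}S_{21}
\]
now yields $\|T_{11}H'-I\|\le4L\theta+o(1)\le\eta$. Also
$\|T_{11}\|_{1\to1}\le L$. Theorem~\ref{thm:correction} gives a fractional
decomposition of $F'$.

\proofstep{Step 3: Pass to larger densities.}
Define $p_1$ by $\mu(p_1)=C_0\log n$, and first let $p\in[p_1,2p_1]$. We use
\eqref{eq:lambda} and Lemma~\ref{lem:outer}(c) below, with $U=e$ and
$B=\{e\}$. They bound the expected number of scarce edges by
$O(n^k(\log n)^D\ee^{-\mu/R})\le n^{-b-2}$. By Steps~1 and~2, with probability
at least $1-2n^{-b-2}$, the hypergraph $G_p$ has no scarce edge and has a
fractional decomposition.

Both properties are preserved by edge-disjoint unions. For any $p\ge p_1$,
distribute the edges of $G_p$ independently and uniformly among
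$s=\lfloor p/p_1\rfloor\le n$ classes. Each class has the law of $G_{p/s}$, and
$p/s\in[p_1,2p_1]$. By a union bound, $G_p$ has both properties with
probability at least $1-n^{-b}$. This proves (ii) and the remaining range
of~(i).
\end{proof}

\section{Concentration tools}\label{sec:tools}
We quote two inequalities and then prove two lemmas on random matrices.
Throughout, the $\sigma_j$ are independent uniform signs, independent of all
other randomness.

\subsection{Two standard inequalities}
The first is Janson's lower-tail inequality~\cite{Janson}; see
also~\cite[Theorem~2.14]{JLR}.

\begin{theorem}[Janson]\label{thm:Janson}
Select the elements of a finite set independently. Let $(A_i)$ be a finite
family of nonempty subsets, with repetitions allowed, and let $\xi_i$ indicate
that all of $A_i$ is selected. For weights $\beta_i\ge0$, put
$Y=\sum_i\beta_i\xi_i$ and $\nu=\E Y$. Let
$\bar\Delta=\sum\beta_i\beta_j\E[\xi_i\xi_j]$, summed over ordered pairs with
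$A_i\cap A_j\ne\emptyset$, including $i=j$. If $\nu>0$ and $0\le z\le\nu$, then
\[
 \PP(Y\le z)\le
 \exp\Bigl(-\frac\nu{\bar\Delta}\Bigl(\nu-z-z\log\frac\nu z\Bigr)\Bigr)
 \le\exp\Bigl(-\frac{(\nu-z)^2}{2\bar\Delta}\Bigr),
\]
where $z\log(\nu/z)=0$ at $z=0$.
\end{theorem}

The usual statement has unit weights. Repeating sets gives integer weights,
scaling gives rational weights, and a limit gives real weights. The second
inequality is~\cite[Theorem~1.5]{Tropp}.

\begin{theorem}[Matrix Rademacher series]\label{thm:Tropp}
Let $B_j$ be finitely many fixed $N\times N$ real matrices. Suppose that
$\|\sum_jB_jB_j^{\T}\|$ and $\|\sum_jB_j^{\T}B_j\|$ are at most $v$. Then, for
$x\ge0$, we have $\PP(\|\sum_j\sigma_jB_j\|\ge x)\le2N\exp(-x^2/(2v))$.
\end{theorem}

\subsection{Symmetrization}
Both error matrices in Proposition~\ref{prop:spectral} are polynomials in the
edge indicators. We combine the coloring and telescoping used
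in~\cite[Proposition~6.5]{Tran} with standard symmetrization
(see~\cite{dlPG}). This allows us to fix $F$ and use only the randomness of the
signs.

Fix $d\ge3$. Let $\alpha(e_1,\ldots,e_d)$ be real coefficients indexed by tuples
of distinct edges of $G$, and let $\mathsf E_{ef}$ be the matrix unit with a one
in position $(e,f)$. Put
\begin{equation}\label{eq:chaos}
 X=\sum\alpha(e_1,\ldots,e_d)\,I_{e_1}I_{e_2}
   \bigl(I_{e_3}\cdots I_{e_d}-p^{d-2}\bigr)\mathsf E_{e_1e_2}.
\end{equation}
For a coloring $\chi:E(G)\to\{1,\ldots,d\}$, let $\sum^\chi$ denote summation
over the tuples with $\chi(e_i)=i$ for all $i$. For $3\le t\le d$, put
\[
 X_{\chi,t}=\sum\nolimits^\chi\sigma_{e_t}\,\alpha(e_1,\ldots,e_d)\,
            I_{e_1}\cdots I_{e_d}\,\mathsf E_{e_1e_2}.
\]

\begin{lemma}\label{lem:sym}
Suppose that the coefficients are bounded by a fixed power of $n$. If, for
every fixed $\delta>0$, we have $\|X_{\chi,t}\|\le\delta$ with overwhelming
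probability, uniformly in $\chi$ and $t$, then the same is true of $X$.
\end{lemma}

\begin{proof}
Define
\[
 Y_{\chi,t}=\sum\nolimits^\chi\alpha(e_1,\ldots,e_d)\,
 I_{e_1}\cdots I_{e_{t-1}}(I_{e_t}-p)\,p^{d-t}\,\mathsf E_{e_1e_2}.
\]
The sum over $3\le t\le d$ telescopes to the part of \eqref{eq:chaos} selected
by $\chi$. A uniformly random coloring selects a given tuple with probability
$d^{-d}$. Thus, with $K=2(d-2)d^d$, the matrix $X/K$ is the average of
$Y_{\chi,t}/2$ over $\chi$ and $t$.

Let $(I'_e)$ be an independent copy of $(I_e)$, and put
\[
 Y'_{\chi,t}=\sum\nolimits^\chi\alpha(e_1,\ldots,e_d)\,
 (I_{e_t}-I'_{e_t})\prod_{i\ne t}I_{e_i}\;\mathsf E_{e_1e_2}.
\]
Its conditional expectation given $(I_e)_{\chi(e)\le t}$ is $Y_{\chi,t}$. Edges
of color $t$ enter $Y'_{\chi,t}$ only through the independent symmetric
variables $I_e-I'_e$. Multiplying these by $\sigma_e$ does not change the law.
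Hence $Y'_{\chi,t}$ is distributed as a difference of two matrices, each with
the law of $X_{\chi,t}$.

The function $\Psi(A)=\max\{\|A\|-\delta,0\}$ is convex and even. Three
applications of Jensen's inequality give
\[
 \E\Psi(X/K)\le\max_{\chi,t}\E\Psi(Y_{\chi,t}/2)
 \le\max_{\chi,t}\E\Psi(Y'_{\chi,t}/2)\le\max_{\chi,t}\E\Psi(X_{\chi,t}).
\]
Since $\|X_{\chi,t}\|$ never exceeds a fixed power of $n$, the right side is
$O(n^{-b})$ for every $b$. Markov's inequality gives
$\PP(\|X\|\ge2K\delta)\le\delta^{-1}\E\Psi(X/K)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{A trace bound under bounded codegrees}
For the clique matrix, Theorem~\ref{thm:Tropp} gives an error of order
$\sqrt{\log n/\mu}$, which is not small in our range. The next lemma improves
on this when the underlying graph has bounded codegrees. It uses the trace
method of F\"uredi and Koml\'os~\cite{FK}, with the difference that one sign
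may occur in many entries.

\begin{lemma}\label{lem:trace}
Let $\Lambda$ be a graph on $N$ vertices with maximum degree at most $\Delta$,
in which any two distinct vertices have at most $W$ common neighbors, where
$W\ge1$ is an integer. Let $g(e,f,j)\in[-1,1]$ vanish unless $e,f,j$ form a
triangle of $\Lambda$. Then the matrix with entries
$B_{ef}=\sum_j\sigma_jg(e,f,j)$ satisfies
\[
 \E\|B\|^{4h}\le N\bigl(192\,W^5\Delta^3\sqrt h\bigr)^h
 \qquad\text{for every integer }h\ge1.
\]
\end{lemma}

\begin{proof}
Expand the right side of $\|B\|^{4h}\le\tr\bigl((BB^{\T})^{2h}\bigr)$. A nonzero
term corresponds to a sequence $e_0,j_1,e_1,\ldots,j_{4h},e_{4h}$ in which every
$\{e_{i-1},j_i,e_i\}$ is a triangle. Its expectation has absolute value at most
one, and vanishes unless each vertex occurs an even number of times among
$j_1,\ldots,j_{4h}$. We count the sequences with this parity property.

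Step $i$ of a sequence is the choice of $(j_i,e_i)$. Given the earlier steps,
there are at most $W\Delta$ choices. Put $J_i=\{j_1,\ldots,j_{i-1}\}$, and call
step $i$ a \emph{repeat} if $j_i\in J_i$. At least $2h$ steps are repeats.

Set $x=\lceil\sqrt h\rceil$ and $u=5Wx$. A vertex is a \emph{hub} for $J_i$ if
it has at least $u$ neighbors in $J_i$. There are fewer than $x$ hubs, since
$x$ of them would give $|J_i|\ge xu-\binom x2W>4h$ by inclusion--exclusion.
Call step $i$ \emph{cheap} if
\begin{itemize}[leftmargin=2em,itemsep=2pt,topsep=3pt]
\item $e_i$ is a hub for $J_i$, or
\item it is a repeat and $e_{i-1}$ has at most $u$ neighbors in $J_i$.
\end{itemize}
In the first case there are at most $x$ choices for $e_i$ and then at most $W$
for $j_i$. In the second there are at most $u$ choices for $j_i$ and then at
most $W$ for $e_i$. Given the earlier steps, the number of cheap choices is
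therefore at most $(x+u)W\le12W^2\sqrt h$.

Suppose that step $i$ is a repeat and is not cheap. Then $i\ge2$, and $e_{i-1}$
has at least $u+1$ neighbors in $J_i$, hence at least $u$ in $J_{i-1}$. So step
$i-1$ is cheap. Each cheap step accounts in this way for at most two repeats,
and consequently at least $h$ steps are cheap. Choosing $e_0$, the positions of
$h$ cheap steps, and then the steps in order gives at most
$N\,2^{4h}(W\Delta)^{3h}(12W^2\sqrt h)^h$ sequences.
\end{proof}

\section{Random loads and overlaps}\label{sec:local}
This section proves Proposition~\ref{prop:local}. The three lemmas assume only
$\mu\le C\log n$, with $C$ fixed, and two of them are used again in
Section~\ref{sec:process}. Comparing an extension count with a largest disjoint
family of extensions is a method of Spencer~\cite{SpencerCounting}; related
counts appear in~\cite[Section~6.1]{Tran}.

\subsection{Overlapping cliques}
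We build bounded configurations one clique at a time. Attaching a clique along
$k$ vertices multiplies the expected count by $O(\log n)$. Attaching it along
more vertices gives a polynomially small factor, provided that it brings a new
edge.

\begin{lemma}\label{lem:step}
There is $\gamma=\gamma(k,r)\in(0,1)$ such that, for every vertex set $V$ of
bounded size and every $J\subseteq\binom Vk$,
\[
 \sum_{|Q\cap V|\ge k}p^{|E(Q)\setminus J|}=O(\log n),
 \qquad
 \sum_{\substack{|Q\cap V|>k\\E(Q)\not\subseteq J}}p^{|E(Q)\setminus J|}
 =O(n^{-\gamma}),
\]
where $Q$ ranges over $r$-sets.
\end{lemma}

\begin{proof}
We have $p\le n^{-a+o(1)}$. The sets with $|Q\cap V|=s$ contribute
$O(n^{r-s}p^{m-\binom sk})$. For $s=k$ this is $O(\mu)$. For $k<s<r$, strict
convexity of $s\mapsto\binom sk$ gives $\binom sk-1<(s-k)/a$, and hence
\[
 r-s-a\Bigl(m-\binom sk\Bigr)=a\Bigl(\binom sk-1\Bigr)-(s-k)<0.
\]
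For $s=r$ the contribution is $O(1)$ to the first sum and $O(p)$ to the second.
\end{proof}

New edges will be supplied by the following observation, which holds because
$k\ge2$. For distinct $r$-sets $Q,Q'$,
\begin{equation}\label{eq:new-edge}
 \text{every $v\in Q\cap Q'$ lies in a member of $E(Q')\setminus E(Q)$.}
\end{equation}

For a vertex set $U$, let $\Exc(U)$ be the set of vertices $v\notin U$ that lie
either in a clique of $F$ with more than $k$ vertices in $U$, or in two distinct
cliques of $F$ that each have at least $k$ vertices in $U$.

\begin{lemma}\label{lem:exceptional}
For fixed $s$ and $b$ there is a constant $W_0$ such that, with probability at
least $1-n^{-b}$, every set $U$ of at most $s$ vertices has $|\Exc(U)|\le W_0$.
\end{lemma}

\begin{proof}
Fix an integer $t>(s+b)/\gamma$, and suppose that $|\Exc(U)|>2rt$. We list
cliques of $F$ in $t$ rounds. In each round, choose $v\in\Exc(U)$ outside all
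cliques listed so far, and append the one or two cliques that show
$v\in\Exc(U)$.

When a clique is appended, let $V$ be the union of $U$ and the earlier cliques,
and let $J$ be the union of their edge sets. Every appended clique has at least
$k$ vertices in $V$. The last clique of a round has more than $k$ vertices in
$V$. It also has an edge through $v$ outside $J$, by the choice of $v$ and, in a
round with two cliques, by \eqref{eq:new-edge}. Lemma~\ref{lem:step} bounds the
expected number of such lists for a given $U$ by $O((n^{-\gamma}\log n)^t)$.
Summing over the $O(n^s)$ sets $U$ proves the lemma with $W_0=2rt$.
\end{proof}

\subsection{Cliques leaving a bounded set}
Let $U$ be a vertex set of bounded size, and let $B$ be a nonempty set of edges
of $G$ contained in $U$. Put
\[
 \cQ(U,B)=\{Q\in\cK(G):Q\cap U\in B\}.
\]
For $Q\in\cQ(U,B)$, let $\xi_Q$ indicate that its $m-1$ edges other than
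$Q\cap U$ all belong to $F$. Given weights $0\le\beta_Q\le\rho$, with $\rho$
fixed, set $Y=\sum_{Q\in\cQ(U,B)}\beta_Q\xi_Q$. Call a subfamily of $\cQ(U,B)$
\emph{separated} if its members are pairwise disjoint outside $U$. Let $Y^*$ be
the maximum of $\sum\beta_Q\xi_Q$ over separated subfamilies. Both $Y$ and $Y^*$
are independent of the edges inside $U$.

\begin{lemma}\label{lem:outer}
Put $\nu=\E Y$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em,itemsep=2pt,topsep=4pt]
\item For $0<x\le\nu$, we have $\PP(Y\le\nu-x)\le\exp(-x^2/(4\rho\nu))$.
\item For $0\le s\le1/\rho$, we have $\E\exp(sY^*)\le\exp((s+\rho s^2)\nu)$.
\item Suppose that all weights equal one, and put
$\lambda=\sum_{e\in B}\lambda_e$. Then $\PP(Y=0)\le(1+o(1))\ee^{-\lambda}$, and
$\PP(Y\le z)=O((\log n)^z\ee^{-\lambda})$ for each fixed integer $z\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $Q\in\cQ(U,B)$. If $Q'\ne Q$ and $\xi_Q,\xi_{Q'}$ involve a common edge,
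then $Q$ and $Q'$ share a vertex outside $U$. Thus $Q'$ has more than $k$
vertices in $V=U\cup Q$. By \eqref{eq:new-edge}, it has an edge outside
$J=\binom Uk\cup E(Q)$. Since
$\E[\xi_Q\xi_{Q'}]=p^{|E(Q')\setminus J|}\E\xi_Q$, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:Delta}
 \bar\Delta\le(1+O(n^{-\gamma}))\rho\nu.
\end{equation}
Theorem~\ref{thm:Janson} now proves (a).

For (b), expanding the product over a maximizing subfamily gives
\[
 \exp(sY^*)\le\sum_{\cQ'\text{ separated}}\ \prod_{Q\in\cQ'}
 (\ee^{s\beta_Q}-1)\xi_Q.
\]
The indicators in a separated subfamily are independent. The expectation is
therefore at most $\exp\bigl(\sum_Q(\ee^{s\beta_Q}-1)\E\xi_Q\bigr)$. Now use
$\ee^x-1\le x+x^2$ for $0\le x\le1$.

For (c), only $O(n^{r-k-1})$ cliques through an edge of $B$ have a further
vertex in $U$. Hence $\nu=\lambda-O(\mu/n)=\lambda-o(1)$, and $\nu=O(\log n)$.
The first bound of Theorem~\ref{thm:Janson}, with \eqref{eq:Delta} for
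$\rho=1$, gives $\PP(Y=0)\le(1+o(1))\ee^{-\nu}$ and
$\PP(Y\le z)\le(1+o(1))(\ee\nu/z)^z\ee^{-\nu}$ when $1\le z\le\nu$. If $\nu<z$,
then $\lambda=O(1)$ and the second claim is trivial.
\end{proof}

\subsection{Proof of the local estimate}
\begin{proof}[Proof of Proposition~\ref{prop:local}]
Fix an integer $t$ with $c\theta^2t/(16R)>b+k+1$. Let $\mathcal E$ be the event
of Lemma~\ref{lem:exceptional} with $s=2rt$ and exponent $b+1$.

\proofstep{Step 1: Bound the overlaps.}
Assume $\mathcal E$. A clique of $F$ containing a $(k+1)$-set $U$ lies in
$U\cup\Exc(U)$. So every $(k+1)$-set, and hence every pair of distinct edges,
lies in $O(1)$ cliques. If $j$ is a common neighbor of distinct edges $e,f$,
there are cliques $Q\supseteq e\cup j$ and $Q'\supseteq f\cup j$. Whether or not
$Q=Q'$, this implies $j\subseteq e\cup f\cup\Exc(e\cup f)$. This proves (a).

Next let $|U|\le2rt$, and let $B$ be a nonempty set of edges of $F$ inside $U$.
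Consider the cliques of $F$ through edges of $B$. Only $O(1)$ of them have more
than $k$ vertices in $U\cup\Exc(U)$. The others belong to $\cQ(U,B)$ and avoid
$\Exc(U)$, so they form a separated family. Therefore, on $\mathcal E$, for
bounded nonnegative weights on $\cK(G)$,
\begin{equation}\label{eq:sandwich}
 Y\le\sum_{e\in B}\ \sum_{Q\in\cK(F),\,Q\supseteq e}\beta_Q\le Y^*+O(1).
\end{equation}

\proofstep{Step 2: Bound the degrees.}
Take $U=e$, $B=\{e\}$ and unit weights. Lemma~\ref{lem:outer}(b) gives
$\E\exp(Y^*)\le\exp(2\mu)$. By Markov's inequality, with probability at least
$1-n^{-b-1}$ we have $Y^*\le2\mu+(b+k+1)\log n$ for all $e$. Together with
\eqref{eq:sandwich}, this proves (b).

\proofstep{Step 3: Exclude clusters of irregular edges.}
Suppose that at least $2t$ irregular edges lie within distance two of
$e\in E(F)$. Among them there is a set $B$ of $t$ edges whose loads deviate from
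one in the same direction. Each edge of $B$ can be reached from $e$ through two
cliques, possibly equal. We thus obtain cliques $Q_1,\ldots,Q_{2t}$ of $F$ that
together contain $e$ and all edges of $B$, such that each $Q_i$ has at least $k$
vertices in $e\cup Q_1\cup\dots\cup Q_{i-1}$. Let $U=\bigcup_iQ_i$.

Use the weights $\beta_Q=n^{r-k}\phi(Q)\le R$. The middle term of
\eqref{eq:sandwich} is then $\mu\sum_{f\in B}\ell_f$. On $\mathcal E$ we conclude
that
\begin{equation}\label{eq:deviation}
 Y\le(1-\theta)t\mu\qquad\text{or}\qquad Y^*\ge(1+\theta/2)t\mu.
\end{equation}

Now fix $e,Q_1,\ldots,Q_{2t}$ and $B$ in the host. Since $\phi$ has unit loads,
$(1-O(1/n))t\mu\le\E Y\le t\mu$. Apply Lemma~\ref{lem:outer}(a) with
$x=\theta t\mu/2$, and Lemma~\ref{lem:outer}(b) with $s=\theta/(4R)$ followed by
Markov's inequality. Each alternative in \eqref{eq:deviation} has probability at
most $\exp(-\theta^2t\mu/(16R))$. Moreover, \eqref{eq:deviation} is independent
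of the event that all $Q_i$ are cliques of $F$, which involves only edges
inside $U$.

For a given $e$, the probabilities of the latter events sum to
$O((\log n)^{2t})$ by Lemma~\ref{lem:step}, and each list admits $O(1)$ sets
$B$. The probability that $\mathcal E$ holds and some ball of radius two
contains $2t$ irregular edges is thus
\[
 O\bigl(n^k(\log n)^{2t}\,n^{-c\theta^2t/(16R)}\bigr)\le n^{-b-1}.
\]
This proves (c). The total failure probability is at most $3n^{-b-1}$.
\end{proof}

\section{The spectral estimates}\label{sec:spectral}
The matrix $\Gamma$ is symmetric and nonnegative, with zero diagonal and row
sums $m-1$. Two distinct edges lie in at most $n^{r-k-1}$ cliques of $G$, so
$\Gamma_{ef}\le R/n$. The matrix $\Xi$ is symmetric, with absolute row sums at
most $R+1$. Since $\Xi=-A_\phi^{-1}\Gamma$, we also have $|\Xi_{ef}|\le R^2/n$.
In this section, matrices on $E(F)$ are extended by zeros to $E(G)$ when we
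apply Lemma~\ref{lem:sym}.

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
Recall that $np\ge\sqrt n$. We prove the three bounds in order.

\proofstep{Step 1: Bound the row sums.}
The sums $p^{-1}\sum_fI_f\Gamma_{ef}$ and $p^{-1}\sum_fI_f|\Xi_{ef}|$ have means
at most $m-1$ and $R+1$, respectively. Their terms are independent, nonnegative
and $O(n^{-1/2})$. By the Chernoff bound, with overwhelming probability,
\begin{equation}\label{eq:rows}
 p^{-1}\sum_fI_f\Gamma_{ef}\le m,\qquad
 p^{-1}\sum_fI_f|\Xi_{ef}|\le R+2\qquad\text{for all }e\in E(G).
\end{equation}
This gives $\|T\|_{1\to1}\le R+3$, as well as $\|S-I\|\le m$ and
$\|T-I\|\le R+2$.

\proofstep{Step 2: Show that $T$ almost inverts $S$.}
The identity $(I+\Xi)(I+\Gamma)=I$ gives $\Xi+\Gamma=-\Xi\Gamma$. Hence, for
$e,f\in E(F)$,
\[
 (TS-I)_{ef}=p^{-2}\sum_{j\in E(G)}(I_j-p)\,\Xi_{ej}\Gamma_{jf}.
\]
The terms with $j=f$ vanish. The terms with $j=e$ form the matrix
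$p^{-1}(1-p)\diag(\Xi_F)(S-I)$. The terms with $e=f\ne j$ form a diagonal
matrix, whose $e$th entry has absolute value at most
$p^{-2}(R^2/n)\sum_j(I_j+p)\Gamma_{je}$. Under \eqref{eq:rows}, both matrices
have norm $O(1/(np))$.

The remaining terms have the form \eqref{eq:chaos}, with $d=3$ and
$\alpha(e,f,j)=p^{-2}\Xi_{ej}\Gamma_{jf}$. Fix $\chi$, and condition on a
hypergraph $F$ satisfying \eqref{eq:rows}. Then
$X_{\chi,3}=\sum_j\sigma_ju_jv_j^{\T}$, where $j$ ranges over the edges of $F$ of
color $3$. Here $u_j$ is column $j$ of $T-I$ restricted to color $1$, and $v_j$
is column $j$ of $S-I$ restricted to color $2$. These vectors have bounded
$\ell^1$ norms and entries $O(1/(np))$, so their squared Euclidean norms are
$O(n^{-1/2})$. It follows that
\[
 \Bigl\|\sum_j\|v_j\|_2^2\,u_ju_j^{\T}\Bigr\|
 \le\|T-I\|^2\max_j\|v_j\|_2^2=O(n^{-1/2}).
\]
The same bound holds with $u$ and $v$ exchanged, using $\|S-I\|\le m$. By
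Theorem~\ref{thm:Tropp}, for fixed $\delta>0$ we have $\|X_{\chi,3}\|\le\delta$
with overwhelming probability. Lemma~\ref{lem:sym} now gives
$\|TS-I\|\le\theta$ with overwhelming probability.

\proofstep{Step 3: Compare $H$ with $S$ off the diagonal.}
For distinct host edges $e,f$, the $(e,f)$ entry of $(H-\diag(H))-(S-I)$ is
\[
 I_eI_f\,p^{1-m}\sum_{\substack{Q\in\cK(G)\\Q\supseteq e\cup f}}\phi(Q)
 \Bigl(\prod_{j\in E(Q)\setminus\{e,f\}}I_j-p^{m-2}\Bigr).
\]
This matrix has the form \eqref{eq:chaos} with $d=m$. The coefficient of a tuple
is $p^{1-m}\phi(Q)/(m-2)!$ if the tuple lists the edges of some $Q\in\cK(G)$,
and is zero otherwise.

Fix $\chi$, $t$ and constants $b,\delta>0$. Condition on a hypergraph $F$
satisfying parts (a) and (b) of Proposition~\ref{prop:local}; these fail with
probability at most $n^{-b}$. The coefficient of $\sigma_j$ in
$(X_{\chi,t})_{ef}$ vanishes unless $e,f,j$ are distinct edges of one clique of
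$F$. Each such clique contributes at most $R/\mu$, and there are at most $W$ of
them. Lemma~\ref{lem:trace} therefore applies to $B=\frac\mu{RW}X_{\chi,t}$, with
$\Lambda=\Lambda(F)$ and $\Delta=mW\log n$. Take $h=\lceil\log n\rceil$. Since
$\mu\ge c\log n$, Markov's inequality gives
\[
 \PP\bigl(\|X_{\chi,t}\|>\delta\mid F\bigr)
 \le n^k\biggl(\frac{192\,W^5\Delta^3\sqrt h\,(RW)^4}{\delta^4\mu^4}\biggr)^h
 =n^k\Bigl(O\bigl((\log n)^{-1/2}\bigr)\Bigr)^h\le n^{-b}.
\]
As $b$ and $\delta$ were arbitrary, Lemma~\ref{lem:sym} completes the proof.
\end{proof}

\section{The random process}\label{sec:process}
Assign independent uniform labels $x_e\in[0,1]$ to the edges of $G$. Let $G_p$
consist of the edges with $x_e\le p$, and let $G(t)$ consist of the $t$ edges
with the smallest labels. Write $M=M_G$. In view of
Theorem~\ref{thm:inheritance}, it remains to study uncovered and scarce edges.

\subsection{Uncovered and scarce edges}
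For the complete graph and $q=p$, the first lemma is a classical Poisson
approximation; compare~\cite{SpencerThreshold}. We include a proof because the
numbers $d_e$ vary in a general host.

\begin{lemma}\label{lem:Poisson}
Suppose that $0\le q\le p$ and $\mu(p)=O(\log n)$. Let $X$ count the edges of
$G_q$ that are uncovered in $G_p$, and put $\nu=q\sum_e\exp(-\lambda_e(p))$.
Then $\PP(X=0)=\ee^{-\nu}+o(1)$.
\end{lemma}

\begin{proof}
Fix $h\ge1$. Let $B$ be a set of $h$ host edges with union $U$, and let $P_B$ be
the probability that $X$ counts all of them. Put
$\pi_B=\prod_{e\in B}q\,\ee^{-\lambda_e}$. Lemma~\ref{lem:outer}(c) gives
$P_B\le(1+o(1))\pi_B$.

Suppose that $B$ does not contain the edge set of a clique. Conditioning on
$B\subseteq E(G_q)$ and applying Harris's inequality~\cite[Section~2.2]{JLR}, we
get
\[
 P_B\ge q^h\prod_{\substack{Q\in\cK(G)\\E(Q)\cap B\ne\emptyset}}
 \bigl(1-p^{|E(Q)\setminus B|}\bigr).
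\]
The factors with $|Q\cap U|=k$ have product at least
$\prod_{e\in B}(1-p^{m-1})^{d_e}=(1-o(1))\prod_{e\in B}\ee^{-\lambda_e}$. The
other factors have product $1-O(n^{-\gamma})$ by Lemma~\ref{lem:step}. Thus
$P_B=(1+o(1))\pi_B$.

Expand $\nu^h$ over ordered $h$-tuples of edges. If a tuple repeats an edge or
contains the edge set of a clique, then one of its entries is contained in the
union of the others. That entry has $O(1)$ choices and weight at most $q$, so
such tuples contribute $O(q\nu^{h-1})$. Consequently
\[
 \E\bigl[X(X-1)\cdots(X-h+1)\bigr]=(1+o(1))\nu^h+O(q\nu^{h-1}),
\]
and $q=o(1)$. Given any sequence of hosts and densities, pass to a subsequence
on which $\nu$ converges in $[0,\infty]$. If the limit is finite, $X$ converges
to a Poisson variable with that mean by the method of moments. Otherwise
$\E X\to\infty$ and $\Var X=o((\E X)^2)$, so $\PP(X=0)\to0$.
\end{proof}

\begin{lemma}\label{lem:separation}
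Fix $D$. Suppose that $0<p_-\le p_+=O(p_-)$, that $\mu(p_+)=O(\log n)$, and that
$M(p_-)\le\log n$. With high probability, for all $p\in[p_-,p_+]$, no two
distinct $D$-scarce edges of $G_p$ are within distance two in $\Lambda(G_p)$.
\end{lemma}

\begin{proof}
Fix distinct host edges $e,f$. A \emph{link} is either one clique of $G$
containing both, or a pair of cliques $Q\supseteq e$ and $Q'\supseteq f$ of $G$
with $f\not\subseteq Q$ and $|Q\cap Q'|\ge k$. If $e,f$ are within distance two
in $\Lambda(G_p)$, then $G_p$ contains a link.

The expected number of links in $G_{p_+}$ is $O(p_+^2n^{-\gamma}\log n)$. The
factor $p_+^2$ accounts for $e$ and $f$. For a single clique, use the second
bound of Lemma~\ref{lem:step} with $V=e\cup f$ and $J=\{e,f\}$, noting that
$m\ge3$. For a pair, use the first bound for $Q$. Then use the second bound for
$Q'$, with $V=Q\cup f$ and $J=E(Q)\cup\{f\}$. It applies because a vertex of
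$f\setminus Q$ gives $|Q'\cap V|>k$, and this vertex lies in an edge of $Q'$
other than $f$.

Fix a link with vertex set $U$. If $e$ and $f$ are both $D$-scarce at some time
$p\ge p_-$, then the unweighted count $Y$ for $\cQ(U,\{e,f\})$, evaluated in
$G_{p_-}$, is at most $2D$. This count is independent of the labels inside $U$.
By Lemma~\ref{lem:outer}(c), the failure probability is therefore at most
\[
 O\bigl(p_+^2n^{-\gamma}(\log n)^{2D+1}\bigr)
 \sum_{e,f}\ee^{-\lambda_e(p_-)-\lambda_f(p_-)}
 =O\bigl(n^{-\gamma}(\log n)^{2D+1}M(p_-)^2\bigr)=o(1).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Tran's seed theorem, $G$ has an $R$-seed with $R=R(k,r,\varepsilon)$. The
codegree condition gives $N:=|E(G)|=\Theta(n^k)$. Take $D$ and $C_0$ from
Theorem~\ref{thm:inheritance} with $b=2k+1$ and $c=2^{1-m}$. We may assume that
$C_0\ge R(k+1)$.

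Define $p_+$ by $\mu(p_+)=2^{m-1}C_0\log n$. By \eqref{eq:lambda}, we have
$M(p)\le1/n$ for all $p\ge p_+$. At the density with $\mu(p)=\log n$, we have
$M(p)\ge pN/n=\Omega(\sqrt n)$. By continuity, there is $p_-<p_+$ with
\[
 \mu(p_-)\ge\log n,\qquad M(p_-)=(\log n)^{3/4}.
\]
In particular, $p_+=O(p_-)$.

\proofstep{Step 1: Find decompositions after $p_-$.}
For $1\le t\le N$, the most likely number of edges of $G_{t/N}$ is $t$, so this
number occurs with probability at least $1/(N+1)$. Conditioned on it, $G_{t/N}$
has the law of $G(t)$. By Theorem~\ref{thm:inheritance}, outside an event of
probability at most $2N(N+1)n^{-b}=o(1)$, every $G(t)$ with $t\ge Np_-/2$ is
$D$-completable, and every $G(t)$ with $t\ge Np_+/2$ has a fractional
decomposition. Also $|E(G_{p_\pm})|\ge Np_\pm/2$ with high probability.

Assume these events and the conclusion of Lemma~\ref{lem:separation}. Then $G_p$
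has a fractional decomposition for every $p\ge p_+$. Suppose that
$p\in[p_-,p_+]$ and that $G_p$ has no uncovered edge. Choose one clique through
each $D$-scarce edge. These cliques are edge-disjoint, since a shared edge would
put two $D$-scarce edges within distance two. As $G_p$ is $D$-completable, it
has a fractional decomposition.

\proofstep{Step 2: Find uncovered edges before $p_-$.}
Put $p_0=p_-(\log n)^{-2/3}$. Since $m\ge3$, we have
$\mu(p_0)=O((\log n)^{-1/3})$. Condition on the first edge of the process and on
its label. The other labels are then independent, and each is at most $p_0$ with
probability at most $p_0$. So the first edge lies in a clique of $G_{p_0}$ with
probability at most $\mu(p_0)=o(1)$.

Next apply Lemma~\ref{lem:Poisson} with $q=p_0$ and $p=p_-$, for which
$\nu=(\log n)^{1/12}$. With high probability some edge of $G_{p_0}$ is uncovered
in $G_{p_-}$, and hence throughout $[p_0,p_-]$. Thus, with high probability,
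every nonempty $G_p$ with $p\le p_-$ has an uncovered edge.

\proofstep{Step 3: Exclude new uncovered edges.}
We bound the expected number of edges $e$ with $x_e\in[p_-,p_+]$ that are
uncovered in $G_{x_e}$. For $p\ge p_-$ we have
$\lambda_e(p)\ge\lambda_e(p_-)\,p/p_-$. By Lemma~\ref{lem:outer}(c) and
\eqref{eq:lambda}, the expected number is at most
\[
 2\sum_e\int_{p_-}^{p_+}\ee^{-\lambda_e(p)}\,dp
 \le2\sum_e\frac{p_-\,\ee^{-\lambda_e(p_-)}}{\lambda_e(p_-)}
 \le\frac{2R\,M(p_-)}{\log n}=o(1).
\]
After $p_+$ there are no uncovered edges, by Step~1. So, with high probability,
every edge that arrives after $p_-$ lies in a clique on arrival.

\proofstep{Step 4: Combine the three ranges.}
Assume the events of Steps~1--3. By Step~2, $\tau>|E(G_{p_-})|$. By Step~3, no
$G(t)$ with $t\ge\tau$ has an uncovered edge, and by Step~1 all these
hypergraphs have fractional decompositions. For $1\le t<\tau$ there is an
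uncovered edge, and hence no decomposition. This proves (i).

By (i), with high probability, for all $p\in[0,1]$ the hypergraph $G_p$ has a
fractional decomposition exactly when it has no uncovered edge. For $p\le p_+$,
part (ii) now follows from Lemma~\ref{lem:Poisson} with $q=p$. For $p>p_+$, both
the probability in (ii) and $\exp(-M(p))$ are $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Since $\delta^*_{k,r}<1$, Theorem~\ref{thm:main} applies to the complete host,
for which
\[
 M(p)=\binom nk\,p\,\exp\Bigl(-\binom{n-k}{r-k}p^{m-1}\Bigr).
\]
For fixed $y>0$, we have $\log M(yp_c)=\bigl((k-a)(1-y^{m-1})+o(1)\bigr)\log n$.
Also $M(\omega n^{-k})\to\infty$ whenever $\omega\to\infty$ with
$\omega\le\log n$. Since $\log M$ is a concave function of $\log p$, it follows
that $M(p)\to\infty$ if $n^kp\to\infty$ and $p\le(1-\varepsilon)p_c$, and that
$M(p)\to0$ if $p\ge(1+\varepsilon)p_c$. Finally, for triangles and
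$np^2=\frac32\log n+\frac12\log\log n+x$,
\[
 M(p)=(1+o(1))\,\frac{n^2}2\sqrt{\frac{3\log n}{2n}}\cdot
 \frac{\ee^{-x}}{n^{3/2}\sqrt{\log n}}\longrightarrow\sqrt{3/8}\,\ee^{-x}.
\]
All three assertions follow from Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
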